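# The one-dimensional Bose-Fermi-Hubbard model with ultrafast fermions: Exact limiting theory and breakdown of macroscopic MI–CDW phase separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons immersed in a half-filled band of fast fermions have been predicted to separate into a Mott insulator (MI) and a charge density wave (CDW). We treat this problem with rigorous error bounds and at nonzero bosonic hopping. To leading logarithmic order, the mixture has the ground-state energy of a Bose-Hubbard chain with an infinite-range staggered interaction. This determines the CDW amplitude and the MI–CDW coexistence window. At the next order the predicted separation fails. The MI–CDW interface has no tension, and a fermionic Casimir energy favors interleaved domains, so that the ground state contains domain walls on the length scale $J_F/V$. An explicit shift of the fermionic filling, of order $V/J_F$, restores domains much longer than this scale.

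## I. Introduction

Light fermions in an optical lattice mediate long-range forces between heavier bosons and can drive them into a density wave [1–4]. For a half-filled fermionic chain, Mering [1] and Mering and Fleischhauer [2] derived an effective bosonic Hamiltonian from a second-order cumulant expansion, a Markov approximation and a mean-field back-action. Their central prediction is a spatial separation into MI and CDW. The CDW amplitude is estimated variationally, and the lobes are obtained to second order in the bosonic hopping.

For immobile hard-core bosons the system is the Falicov-Kimball chain, whose ground state at double half filling is the CDW [5]. Freericks, Gruber and Macris [6] found the $V^2\ln V$ term of its energy and concluded that a crystal separates from the empty lattice; see also the review [7]. Their perturbation theory requires periods much shorter than $J_F/V$. The patterns that decide the question turn out to lie exactly on that scale.

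Here we derive the effective theory with errors that are uniform over all bosonic states and go one order beyond the logarithm. The leading-order model is known from cavity physics [8], and its hard-core version was solved by Iglói *et al.* [9]. Fermionic Casimir forces are also known [10], and a crystal replaces a mixed phase in the Gross-Neveu model [11]. What is new is the controlled reduction of the quantum mixture and the resulting theorems on its phase separation.

We consider the Bose-Fermi-Hubbard model on a ring with an even number $L$ of sites,

$$
\begin{aligned}
\hat H&=\hat H_B-J_F\sum_j(\hat c_j^\dagger\hat c_{j+1}+\text{h.c.})+V\sum_j\hat n_j\hat m_j,\\
\hat H_B&=-J_B\sum_j(\hat a_j^\dagger\hat a_{j+1}+\text{h.c.})+\frac U2\sum_j\hat n_j(\hat n_j-1),
\end{aligned}\tag{1}
$$

where $\hat n_j$ and $\hat m_j$ count bosons and fermions, $V>0$ and $J_B,U\ge0$.

Section II states the results. The fermions are eliminated in Sec. III, and Sec. IV derives the effective Hamiltonian. Section V determines the CDW amplitude and the local phases. Section VI treats the interfaces between them.

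## II. Scales and phase diagram

The relevant length and energies are

$$
\xi=\frac{2J_F}{V},\qquad g=\frac{V^2}{4\pi J_F},\qquad \Lambda=\operatorname{arsinh}\xi,\qquad \lambda=g\Lambda .
$$

The bosonic filling is $\rho$, and the fermionic filling is

$$
\rho_F=\frac12+\frac{\zeta}{\pi\xi}
$$

with $\zeta$ fixed. References [1,2] concern $\zeta=0$.

From all energies per site we subtract $-2J_F/\pi+V\rho/2$. Let $e$ be the minimum over density matrices with the given mean fillings. In the thermodynamic limit this is the canonical ground-state energy. We always take $L\to\infty$ first and average states over translations.

Unless stated otherwise, occupations are restricted to $n_j\le n_{\max}$, with $n_{\max}$ arbitrary. Constants $C,c>0$ depend only on $n_{\max}$, $\zeta$ and quantities explicitly held fixed. Lengths such as $r\xi$ are rounded to even integers.

For an interval $I$ of $b$ sites define

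$$
\rho_I=\frac1b\sum_{j\in I}n_j,\qquad \eta_I=\frac1b\sum_{j\in I}(-1)^jn_j,\qquad M_b=\langle\eta_I^2\rangle .
$$

Let $e_{\rm BH}(\mu,\Delta)$ be the ground-state energy per site of $\hat H_B-\sum_j[\mu+\Delta(-1)^j]\hat n_j$, and put

$$
f(\mu,\eta)=e_{\rm BH}(\mu,2\lambda\eta)+\lambda\eta^2,\qquad
e_\lambda(\rho)=\sup_\mu\big[\mu\rho+\min_\eta f(\mu,\eta)\big].\tag{2}
$$

This is the convexified energy of the infinite-range model $\hat H_B-\frac{\lambda}{L}\big(\sum_j(-1)^j\hat n_j\big)^2$.

**Theorem 1 (limiting theory).** *For large $\xi$, all $J_B,U\ge 0$ and $0<\rho<n_{\max}$,*

$$
|e-e_\lambda(\rho)|\le C\,g\,\ln(2+J_B/\lambda).
$$

At fixed $J_B/\lambda$ the error is smaller than $\lambda$ by a factor of order $1/\ln(J_F/V)$.

We call a family of states with $\xi\to\infty$ *macroscopically separated* if, for every $r>0$ and $|I|=r\xi$, the pair $(\rho_I,\eta_I)$ converges in distribution to the same law: $(\rho_0,0)$ with probability $w\in(0,1)$, and $(\rho_1,\pm\eta_1)$ otherwise, where $\eta_1>0$. This describes a uniform phase and a CDW with domains much longer than $\xi$.

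**Theorem 2 (instability).** *Let $\xi\to\infty$ and $J_B/V\to0$, with $U$ arbitrary. Suppose that either*

$$
\zeta=0\ \text{ and }\ \eta_1\le|\rho_1-\rho_0|,\qquad\text{or}\qquad |\rho_0+\zeta/w-\rho_1|>\eta_1 .
$$

*Then macroscopically separated states have energy at least $e+cg$ for large $\xi$.*

Nonnegative occupations imply $\eta_1\le\rho_1$. At $\rho_F=1/2$ the theorem therefore excludes separation between the empty MI and any period-two CDW. It also excludes separation between the unit-filled MI and the half-filled CDW. These are the two cases predicted in [1,2].

To describe the actual ground state, let $K$ and $E$ be the complete elliptic integrals with parameter $m$, and define $\eta_0$ by

$$
\frac{J_B}{\lambda}=\frac{\sqrt m\,K}{\pi},\qquad \eta_0=\frac{\sqrt{1-m}\,K}{\pi}.\tag{3}
$$

Let $J_*\approx0.29\,\lambda$ be the value of $J_B$ at which $2E-(1-m)K=\pi\sqrt m$.

**Theorem 3 (ground states).** *Let $\xi\to\infty$ at fixed $J_B/\lambda<J_*/\lambda$ and fixed $0<\rho<1/2$. Let the bosons be hard-core, or have unrestricted occupations with $U/(\lambda\Lambda^2)\to\infty$. Write $\zeta=(1-2\rho)\nu_0$ and $M_*=2\rho\eta_0^2$. Every family of ground states has the following properties.*

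*(i) For $1\ll b\ll\xi$, the pair $(\rho_I,\eta_I)$ converges in distribution to $(0,0)$ with probability $1-2\rho$ and to $(\frac12,\pm\eta_0)$ otherwise. In particular $M_b\to M_*$.*

*(ii) If $\nu_0=0$, or if $|\nu_0-\frac12|>\eta_0$, then $\limsup M_{r\xi}<M_*$ for every $r>0$.*

*(iii) If $\nu_0=\frac12$, then $M_{r\xi}\to M_*$ for every $r>0$, and the ground states are macroscopically separated.*

The hypotheses include the limit of [1], namely $J_F\to\infty$ at fixed $U$ and $V$, with no occupation cutoff. The range $1/2<\rho<1$ follows from the particle-hole symmetry of the hard-core model.

At $\rho_F=1/2$, parts (i) and (ii) say that the chain is locally MI or CDW, but changes between these phases or their translates on the scale $\xi$. Dividing a long interval into shorter ones and using Cauchy-Schwarz gives

$$
M_{b'}\le M_b+Cb/b'\qquad(b'\ge b).\tag{4}
$$

Hence the Bragg weight $\lim_{b\to\infty}M_b$ stays strictly below the lever-rule value $M_*$.

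## III. Adiabatic elimination of the fermions

Let $T$ be the fermionic hopping matrix. For a real sequence $x$ put

$$
F(x)=\tfrac12\operatorname{Tr}|T+Vx|-\tfrac12\operatorname{Tr}|T| .
$$

For a bosonic state $\Gamma$ of filling $\rho$ define

$$
\mathcal E(\Gamma)=\frac{\langle\hat H_B\rangle}{L}-\min_\nu\Big[\frac{\langle F(n-\nu)\rangle}{L}-2g\zeta\nu\Big].\tag{5}
$$

Here $V\nu$ is the Fermi level. The bracket is convex in $\nu$, and its derivative is $V$ times the excess of the filling below that level over $\rho_F$. By the min-max principle, the minimum lies in a fixed interval $|\nu|\le C$.

**Lemma 1.** *Every state of the mixture with bosonic marginal $\Gamma$ has energy at least $\mathcal E(\Gamma)$. Conversely, for $J_B\le V$ and every $\Gamma$,*

$$
e\le\mathcal E(\Gamma)+Cg\,(J_B/V)^{1/3}.
$$

*Proof.* At fixed $n$ the fermionic energy is at least $V\nu N_F$ plus the sum of the negative eigenvalues of $h_n=T+V(n-\nu)$. This proves the first statement.

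For the second, let $0<\tau\le1$. Let $\theta(\omega)$ rise linearly from $0$ to $\pi/2$ on $[-\tau V,\tau V]$ and be constant outside. Add $L$ auxiliary fermionic modes, and let $\Omega_n$ be the Slater determinant of the columns of the real isometry

$$
W_n=\begin{pmatrix}\cos\theta(h_n)\\ \sin\theta(h_n)\end{pmatrix}.
$$

Apply $|n\rangle\mapsto|n\rangle\otimes\Omega_n$ to $\Gamma$ and trace out the auxiliary modes. By continuity, some $|\nu|\le C$ gives the required fermionic filling.

Appendix A shows that

$$
\operatorname{Tr}\frac{V^2}{h_n^2+V^2}\le\frac{CL}{\xi}.\tag{6}
$$

Smoothing the Fermi edge therefore costs at most $C\tau V/\xi\le C\tau g$ per site.

Each bosonic hopping element is multiplied by $\det B$, where $B=W_n^TW_{n'}$. With $d=\|W_n-W_{n'}\|_2$ we have $\operatorname{Tr}(1-B)=d^2/2$ and $\|1-B\|_2\le d$. Expanding $\ln\det B$ for $d\le1/2$, and using $|\det B|\le1$ otherwise, gives $0\le1-\det B\le8d^2$.

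The difference quotients of $\cos\theta$ and $\sin\theta$ between $\omega$ and any other point are bounded by $C/(\tau V+|\omega|)$. In an eigenbasis of $h_n$ this gives

$$
d^2\le C\sum_a\frac{\langle a|(h_n-h_{n'})^2|a\rangle}{(\tau V+|\omega_a|)^2}.
$$

The sum of $(h_n-h_{n'})^2$ over all hops out of $n$ is at most $4V^2$. By (6), $\sum_{n'}d^2\le CL/(\tau^2\xi)$. Bounding the norm by the largest row sum, the hopping energy changes by at most $Cg\,J_B/(V\tau^2)$ per site. Now take $\tau=(J_B/V)^{1/3}$, or $\tau\to0$ if $J_B=0$. ∎

No fermionic gap is needed. For $J_B/V\to0$, ground-state marginals thus minimize $\mathcal E$ up to $o(g)$.

## IV. Induced couplings and the effective Hamiltonian

### A. Couplings at all distances

The identity $\int_0^\infty\ln\frac{a^2+y^2}{b^2+y^2}\,dy=\pi(|a|-|b|)$ gives

$$
\frac{F(x)}L=2g\int_0^\infty\gamma_s(x)\,ds,\qquad
\gamma_s(x)=\frac\xi L\ln\left|\frac{\det(T+Vx-isV)}{\det(T-isV)}\right|.\tag{7}
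$$

Put $s=\xi\sinh t$. The second-order term of $\gamma_s$ is

$$
\gamma_s^{(2)}(x)=\frac1{2\xi L\cosh^2t}\sum_{j,k}(-1)^{j-k}e^{-2t|j-k|}x_jx_k .\tag{8}
$$

The following estimates are proved in Appendix A.

**Lemma 2.** *Let $x$ and $x'$ be bounded by a constant.*

*(a) For $s\ge1$, $|\gamma_s-\gamma_s^{(2)}|\le C/s^2$. For $s\le1$, $|\gamma_s|\le C(1+|\ln s|)$.*

*(b) Fix $s$ and $\ell$, and divide the ring into cells of length $\ell\xi$. Then $|\gamma_s(x)-\gamma_s(x')|$ is at most a constant times the average over cells of*

$$
\frac1\xi\max_{I\subset{\rm cell},\,\pm}\Big|\sum_{j\in I}(\pm1)^j(x_j-x_j')\Big| .
$$

*(c) Fix $s$. If $x$ consists of periodic stretches of mean length $\gg\xi$, then $\gamma_s(x)$ equals the length-weighted mean of their bulk values, up to $o(1)$.*

Insert $e^{-2t|d|}=4\sinh^2t\sum_{b\ge1}e^{-2tb}(b-|d|)_+$ into (8). For $S=\xi\sinh t_S\ge1$, part (a) yields

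$$
\frac{F(x)}L=2g\int_0^S\gamma_s\,ds+g\sum_{b\ge1}\alpha_b^SM_b(x)+O(g/S),\tag{9}
$$

$$
\alpha_b^S=4b^2\int_{t_S}^\infty\frac{\sinh^2t}{\cosh t}\,e^{-2tb}\,dt .
$$

Here $M_b(x)$ is the spatial average of $\eta_I^2$ computed from $x$. Writing $\alpha_b=\alpha_b^1$, we have

$$
\sum_b\alpha_b=\int_{t_1}^\infty\frac{dt}{\sinh t}=\Lambda,\qquad
\alpha_b^S\le\alpha_b\le\frac Cb,\qquad \alpha_b\ge\frac cb\quad(b\le\xi).\tag{10}
$$

In particular,

$$
F(x)/L=g\sum_b\alpha_bM_b(x)+O(g).\tag{11}
$$

Every length scale between $1$ and $\xi$ thus contributes a comparable staggered attraction. This accounts for the $1/d$ couplings of [1] and fixes their cutoff without a free parameter.

We also need the dependence on the Fermi level. Since $\sum_d(-1)^de^{-2t|d|}=\tanh t$,

$$
\sum_b\alpha^S_b\,[M_b(n-\nu)-M_b(n)]=\frac{\nu^2-2\nu N_B/L}{\cosh t_S}.\tag{12}
$$

### B. Proof of Theorem 1

For the upper bound, take a bosonic state with mean staggered density $\bar\eta$. Put the fermions in the half-filled ground state of $T+V\bar\eta(-1)^j$. By (11) the energy is $\langle\hat H_B\rangle/L-\lambda\bar\eta^2+O(g)$. Adjusting the fermionic filling costs $O(V/\xi)=O(g)$. Minimizing over such product states and their mixtures gives $e\le e_\lambda+Cg$.

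For the lower bound we use a block argument in the spirit of [12] at every scale. Let $b$ be even and let $\hat H_I$ be the bosonic Hamiltonian of an open block. Then $\langle\hat H_B\rangle/L\ge\langle\hat H_I\rangle/b-CJ_B/b$.

Measure $\rho_I$ sharply, which leaves $\langle\hat H_I\rangle$ unchanged. Measure $\eta_I$ with Kraus operators proportional to $\exp[-b(\eta-\eta_I)^2/4]$. Hopping elements are multiplied by $e^{-1/(2b)}$, so $\langle\hat H_I\rangle$ changes by at most $CJ_B$. The outcome $\eta$ satisfies $\mathbb E(\eta-\eta_I)^2=1/b$, and hence

$$
-M_b=\mathbb E[\eta^2-2\eta\,\eta_I]-1/b .
$$

Tiling the chain with copies of the block shows that, for every $\mu$ and $\eta$,

$$
\hat H_I/b-\mu\rho_I-2\lambda\eta\,\eta_I\ge e_{\rm BH}(\mu,2\lambda\eta)-CJ_B/b .
$$

Applying this to each outcome gives

$$
\frac{\langle\hat H_B\rangle}L-\lambda M_b\ge\mathbb E\sup_\mu\big[f(\mu,\eta)+\mu\rho_I\big]-\frac{C(\lambda+J_B)}b .\tag{13}
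$$

Define $X_b=\langle\hat H_B\rangle/L-\lambda M_b-e_\lambda(\rho)$. Equation (13) implies $X_b\ge-C(\lambda+J_B)/b$. This extends to odd $b$, because $|M_{b+1}-M_b|\le C/b$. Comparison with $b\to\infty$ also gives $X_b\ge-C\lambda$.

Choosing $\nu=0$ in (5) and using (10) and (11), we obtain

$$
\mathcal E(\Gamma)-e_\lambda\ge\frac1\Lambda\sum_b\alpha_bX_b-Cg\ge-Cg\ln(2+J_B/\lambda).\tag{14}
$$

The first statement of Lemma 1 completes the proof. ∎

## V. Self-consistent CDW amplitude and local phases

### A. The hard-core limit model

We derive the properties of (2) needed below; compare [9]. For hard-core bosons and $\mu\le0$, the Jordan-Wigner transformation gives

$$
f=\frac{\Delta^2}{4\lambda}-\frac1\pi\int_0^{\pi/2}(\omega_k-|\mu|)_+\,dk,\qquad
\omega_k=\sqrt{4J_B^2\sin^2k+\Delta^2},
$$

where $\Delta=2\lambda|\eta|$. Thus

$$
\frac{\partial f}{\partial\Delta^2}=\frac1{4\lambda}-\frac1{2\pi}\int_{\omega_k>|\mu|}\frac{dk}{\omega_k}.
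$$

For $\Delta>|\mu|$ the integral decreases strictly with $\Delta$. For $\Delta<|\mu|$ put $D=4J_B^2+\Delta^2-\mu^2$. The integral vanishes if $D\le0$. Otherwise the substitution $\omega_k^2=\mu^2+Du$ turns it into

$$
\int_0^1\frac{du}{2\sqrt{1-u}}\left[\frac{D}{(\mu^2+Du)\,(4J_B^2-D(1-u))}\right]^{1/2},
$$

which increases strictly with $D$.

A minimizer of $f$ therefore has either $\Delta=0$ or $\Delta>|\mu|$. In the second case the bosons are half filled and gapped, and stationarity gives $|\eta|=\eta_0$ as in (3). The energy of this CDW is

$$
e_{\rm CDW}=-\frac{\lambda K}{\pi^2}\,[2E-(1-m)K].
$$

The hard-core limit model thus has no doped CDW, and its amplitude in the convention of [1] is $\eta_B=2\eta_0$.

The uniform phase is empty for $\mu<-2J_B$. It coexists with the CDW at $\mu_*=2e_{\rm CDW}$, provided that $\mu_*<-2J_B$. This condition reads $2E-(1-m)K>\pi\sqrt m$. The left side equals $\frac\pi2\sum_k\binom{1/2}{k}^2m^k$, so it is convex in $\sqrt m$ and runs from $\pi/2$ to $2$. There is exactly one crossing, at $m\approx0.288$, which defines $J_*$.

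For $J_B<J_*$ we conclude that $e_\lambda(\rho)=\mu_*\rho$ on $[0,\frac12]$. The function $f(\mu_*,\cdot)$ is nonnegative and vanishes only at $0$ and $\pm\eta_0$. At these points $-\partial_\mu f$ equals $0$ and $\frac12$, respectively.

### B. Proof of Theorem 3(i)

We prove Theorem 3 for hard-core states with $\mathcal E(\Gamma)\le e+o(g)$. Appendix C reduces unrestricted bosons to this case.

Theorem 1 and (14) give $\sum_{b'}\alpha_{b'}X_{b'}\le C\lambda$. For $b'<b$ use $X_{b'}\ge-C\lambda/b'$. For $b'\ge b$, Eq. (4) gives $X_{b'}\ge X_b-C\lambda b/b'$. With (10) it follows that

$$
X_b\le\frac{C\lambda}{\ln(\xi/b)} .
$$

For $1\ll b\ll\xi$, Eq. (13) now shows that $\mathbb E\,\Psi(\rho_I,\eta)\to0$, where

$$
\Psi(\rho',\eta)=\lambda^{-1}\sup_\mu\,[f(\mu,\eta)+(\mu-\mu_*)\rho'] .
$$

This function is nonnegative, lower semicontinuous and divergent as $|\eta|\to\infty$. By Sec. V A it vanishes only at $(0,0)$ and $(\frac12,\pm\eta_0)$. The distribution concentrates on these points, and the mean filling fixes their weights. Since $\eta-\eta_I\to0$, part (i) follows. ∎

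## VI. Interfaces and the fate of phase separation

### A. Energy of domain patterns

Consider $x_j=v+\eta(-1)^j$. After conjugation with ${\rm diag}(i,1)$, the two-site transfer matrix at energy $isV$ is

$$
-\Big[1+\frac2\xi A+O(\xi^{-2})\Big],\qquad A=(s+iv)\sigma_x+\eta\,\sigma_y .\tag{15}
$$

The eigenvalues of $A$ are $\pm\kappa$, where $\kappa=\sqrt{(s+iv)^2+\eta^2}$ and $\operatorname{Re}\kappa\ge s$.

The determinant in (7) is $\pm J_F^L(\operatorname{Tr}Y-2)$, with $Y$ the transfer matrix around the ring. For a periodic sequence of domains with lengths proportional to $\xi$, the quantity $\gamma_s+s$ therefore converges to the growth rate of $\psi'=A\psi$, with position measured in units of $\xi$.

Now let $\Gamma$ be macroscopically separated. The value $(\rho_I,\eta_I)$ is the average of its values on equal subintervals, and its second moment has the same limit at all lengths $r\xi$. The variance among the subintervals therefore tends to zero. So the cells carry labels $0,+,-$ that are constant over stretches $\gg\xi$. Moreover, $n$ approaches the corresponding ideal pattern in the sense of Lemma 2(b). Parts (b) and (c) give

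$$
\langle\gamma_s(n-\nu)\rangle\to(1-w)(\operatorname{Re}\kappa-s),\qquad v=\rho_1-\nu,\quad\eta=\eta_1 .\tag{16}
$$

Insert this into (9) and (12), and let $S\to\infty$. The bracket in (5), divided by $g$ and measured from its value at $\nu=0$, converges to

$$
\phi(\nu)=\nu^2-2\nu(\rho+\zeta)+2(1-w)\int_0^\infty\operatorname{Re}\,(\kappa-\kappa|_{\nu=0})\,ds .
$$

By convexity the convergence is locally uniform. Using $\partial_\nu\kappa=-i\partial_s\kappa$ and $\rho=w\rho_0+(1-w)\rho_1$, we find

$$
\tfrac12\phi'(\nu)=w(\nu-\rho_0)+(1-w)\operatorname{sgn}(\nu-\rho_1)\sqrt{\big((\nu-\rho_1)^2-\eta_1^2\big)_+}-\zeta .\tag{17}
$$

Thus $\phi$ is strictly convex. If its minimizer $\nu_*$ lies in the closed CDW gap $|\nu-\rho_1|\le\eta_1$, then $\nu_*=\rho_0+\zeta/w$. The hypotheses of Theorem 2 leave two possibilities:

- **Metallic case:** $|\nu_*-\rho_1|>\eta_1$.
- **Edge case:** $\nu_*=\rho_0$ and $|\nu_*-\rho_1|=\eta_1$.

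In neither case does the Fermi level lie inside the CDW gap.

We compare the separated state with the periodic pattern $+,0,-,0,\dots$, in which CDW domains have length $\ell\xi$ and uniform domains have length $\ell'\xi$. Let $A_0$ and $A_\pm$ be the corresponding matrices (15). Conjugation by $\sigma_x$ exchanges $A_\pm$ and fixes $A_0$. The monodromy is therefore the square of $\sigma_xe^{\ell'A_0}e^{\ell A_+}$. Let $\Theta$ be the eigenvalue of largest modulus of the latter matrix, and put

$$
\mathcal I(\nu)=\int_0^\infty\big[\ln|\Theta|-\ell\operatorname{Re}\kappa-\ell's\big]\,ds .\tag{18}
$$

**Lemma 3.** *In the metallic case, $\mathcal I(\nu_*)>0$ for $\ell'=0$ and a suitable $\ell$. In the edge case with $\ell'=\ell\to\infty$,*

$$
\mathcal I(\nu_*)=\frac{\pi^2}{24\,\ell}+o(1/\ell).
$$

The proof is in Appendix B. A constant term in $\mathcal I$ would be an interface tension, and it vanishes identically. In the edge case the remaining energy per uniform domain of length $d$ is $-\pi v_F/(24d)$, with $v_F=2J_F$. This is the Casimir energy between perfect mirrors [10].

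### B. Instability of the separated state

We construct trial states by rearranging the given quantum state. Divide the ring into cells of even length $b$. In each cell, measure $\eta_I$ in bins of width $\delta\le1$, using a uniformly random offset of the bins. A hop changes $\eta_I$ by at most $2/b$, so each hopping element is reduced by a fraction at most $C/(\delta b)$.

Depending on the outcomes, we then permute the cells and reflect some of them. Reflection reverses the sign of $\eta_I$. These operations preserve the terms of $\hat H_B$ inside each cell. Altogether,

$$
\langle\hat H_B\rangle/L\ \text{ changes by at most }\ CJ_B/(\delta b),\tag{19}
$$

while the occupation configurations are simply rearranged.

*Proof of Theorem 2.* Choose $\ell,\ell'$ from Lemma 3 so that $\mathcal I(\nu_*)>0$. Take $b=\ell\xi$ and $\delta=\min(1,\eta_1/4)$. The measurement then identifies the label of all but a vanishing fraction of the cells. The cost (19) is $O(gJ_B/V)=o(g)$.

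We may assume that the label frequencies are nonrandom. Otherwise we first join many independent copies of the ring, which changes the energy by only $O(J_F)$ per copy.

Fix a small $\beta>0$. Arrange $\beta L/b$ CDW cells, together with equally many uniform cells in the edge case, into one stretch of the periodic pattern. Sort the remaining cells by label. Call the resulting state $\Gamma'$.

In (8), only pairs of sites in different cells are affected. Each cut contributes at most $C/(\xi L\sinh^2t)$, and there are $L/(\ell\xi)$ cuts. Together with Lemma 2(a), this bounds the change of $\gamma_s$ by $C/s^2$ for $s\ge1$ and by $C(1+|\ln s|)$ for $s\le1$. At fixed $s$, its limit follows from Lemma 2(b,c). Dominated convergence in (7) gives

$$
\frac{\langle F(n-\nu)\rangle_{\Gamma'}-\langle F(n-\nu)\rangle_\Gamma}{gL}\to\frac{2\beta}{\ell}\,\mathcal I(\nu).
$$

The same bounds show that $\mathcal I$ is continuous.

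Since $\phi$ has the unique minimizer $\nu_*$ and $\mathcal I(\nu_*)>0$, a sufficiently small $\beta$ makes the minimum of $\phi+2\beta\mathcal I/\ell$ on $|\nu|\le C$ strictly larger than that of $\phi$. Hence $\mathcal E(\Gamma')\le\mathcal E(\Gamma)-cg$. Lemma 1 gives $\mathcal E(\Gamma)\ge e+cg-o(g)$, which proves the theorem. ∎

*Proof of Theorem 3(ii).* By (i) and (4), $\limsup M_{r\xi}\le M_*$. Suppose that $M_{r\xi}\to M_*$ along a subsequence. Divide an interval of length $r\xi$ into blocks of length $\sqrt\xi$, each labeled according to (i). The mean variance of $\eta_I$ among these blocks is $M_{\sqrt\xi}-M_{r\xi}+o(1)\to0$. All but a vanishing fraction of them therefore share one label.

Overlapping intervals extend this property to every fixed multiple of $\xi$. The states are thus macroscopically separated, with $\rho_0=0$, $\rho_1=\frac12$, $\eta_1=\eta_0\le\frac12$ and $\zeta/w=\nu_0$. This contradicts $\mathcal E(\Gamma)\le e+o(g)$ by the preceding proof. ∎

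### C. Restoring separation by fermionic doping

*Proof of Theorem 3(iii).* Apply the measurement of Sec. VI B with cell length $b_0=\sqrt\xi$ and $\delta=\Lambda^{-2}$, and sort all cells by outcome. The cost (19) is again $o(g)$. By (i), the sorted state $\Gamma^*$ is macroscopically separated. By (17), its Fermi level is $\nu_*=\frac12$, the center of the CDW gap.

We first compare the quadratic terms in (9). For $b\le b_0$, sorting affects only intervals that cross a cut. For $b\ge b_0$ we have $M_b^*\ge M_{b_0}-C\delta-Cb_0/b$, while (4) bounds $M_b$ from above. Thus

$$
M_b^*-M_b\ge-C\delta-C\min(b/b_0,\,b_0/b).
$$

For $b$ comparable to $b_0$, both $M_b$ and $M_b^*$ tend to $M_*$. Indeed, (i) at the lengths $\xi^{1/4}$ and $b_0$ shows that almost all cells are internally homogeneous. With (10) we obtain

$$
\liminf\sum_b\alpha_b^S(M_b^*-M_b)\ge0 .
$$

Now use $\mathcal E(\Gamma)\le\mathcal E(\Gamma^*)+o(g)$, and choose $\nu=\frac12$ in (5) for $\Gamma$. Equations (9) and (12) give

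$$
\limsup\int_0^S\big[\langle\gamma_s\rangle_{\Gamma^*}-\langle\gamma_s\rangle_\Gamma\big]\,ds\le C/S,\tag{20}
$$

with $\gamma_s$ evaluated at $n-\frac12$. By (16), the first term in the integrand tends to $2\rho\big(\sqrt{s^2+\eta_0^2}-s\big)$.

For the second term, submultiplicativity of the norm gives

$$
\langle\gamma_s\rangle_\Gamma+s\le r^{-1}\langle\ln\|Y_r\|\rangle+o(1),
$$

where $Y_r$ is the transfer matrix over $r\xi$ sites. Over a block of length $b_0$, the product of transfer matrices is, up to sign, $1+(b_0/\xi)A+O(b_0^2/\xi^2)$, with $A$ evaluated at the block averages. By (i), we may replace $Y_r$, with mean error $o(1)$, by the propagator of $\psi'=A\psi$ built from the three ideal labels.

Let $\mathbf u$ be the unit Bloch vector of $\psi$, and let $\mathbf e=(s,\eta,0)/\sqrt{s^2+\eta^2}$. Then

$$
(\ln|\psi|)'=\sqrt{s^2+\eta^2}\,\big(1-\tfrac12|\mathbf u-\mathbf e|^2\big).\tag{21}
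$$

The mean of $\sqrt{s^2+\eta^2}-s$ reproduces the limit for $\Gamma^*$. The integrand of (20) is therefore asymptotically nonnegative.

For $1\le s\le2$, the three values of $\mathbf e$ are separated by some $d_0>0$, and $\mathbf u$ has a bounded derivative. Let $q$ be the fraction of the interval that does not carry its most frequent label. If $\mathbf u$ stays within $d_0/3$ of one value of $\mathbf e$, then $\int|\mathbf u-\mathbf e|^2\ge cq$. Otherwise $\mathbf u$ is somewhere at distance at least $d_0/3$ from all three values, and the integral is at least $c$.

For these $s$, the integrand of (20) is consequently at least $c\langle q\rangle-o(1)$. Lemma 2(a) permits Fatou's lemma, and $S\to\infty$ forces $\langle q\rangle\to0$. This holds for every $r$, which proves (iii). ∎

## VII. Conclusion and outlook

At leading logarithmic order, fast fermions act on the bosons like a cavity mode of strength $\lambda\simeq(V^2/4\pi J_F)\ln(J_F/V)$. For strongly repulsive bosons, MI and CDW are the local phases when $J_B<J_*$, with the amplitude (3). At $\rho_F=1/2$, however, they do not separate into two macroscopic phases, because the Fermi level would not lie inside the CDW gap. Separation on scales much larger than $J_F/V$ is restored, for $0<\rho<1/2$, at

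$$
\rho_F=\frac12+\Big(\frac12-\rho\Big)\frac{V}{2\pi J_F}.
$$

These statements are asymptotic, and we have not optimized the constants. The density profiles in [1] have $\xi=16$, open boundaries and $L=8\xi$, so they do not conflict with our results. We have not shown that the pattern in Theorem 3(ii) is periodic or fills the whole chain. Nor does Theorem 3(iii) establish infinitely long domains at finite $\xi$. Both questions remain open, as does the value of $\nu_0$ at which the two regimes meet.

## Appendix A: Green's function estimates

Put $W=Vx$ and $G=(T+W-isV)^{-1}$. As $L\to\infty$, the free Green's function is

$$
G^0_{jk}=\frac{i\,(ie^{-t})^{|j-k|}}{2J_F\cosh t}.
$$

For the site vectors $e_j$ we have $\|G^0e_j\|^2\le1/(2J_FsV)$, and also $\|G\|\le1/(sV)$. The identity

$$
G=G^0-G^0WG^0+G^0WGWG^0\tag{A1}
$$

then gives $|G_{jk}|\le C(1+s^{-2})/J_F$. Taking $\operatorname{Im}\operatorname{Tr}G$ at $s=1$ proves (6).

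*Proof of Lemma 2(a).* We use

$$
\gamma_s=\frac\xi L\operatorname{Re}\int_0^1\operatorname{Tr}[W\,G(uW)]\,du .\tag{A2}
$$

Insert (A1). The first-order term has zero real part, and the second-order term is (8). The remainder is at most

$$
\frac\xi L\,\|W\|^3\,\|G\|\,\|G^0\|_2^2\le\frac C{s^2}.
$$

Equation (8) now gives $|\gamma_1|\le C$. For $s\le1$, differentiating (7) and using (6) gives $|\partial_s\gamma_s|\le C/s$. Integration proves the logarithmic bound.

*Proof of (b).* The difference equation for $G$, together with $G_{jk}=G_{kj}$, implies

$$
G_{j+1,j+1}-G_{j-1,j-1}=\frac V{J_F}(x_j-is)(G_{j,j+1}-G_{j,j-1}).
$$

On each sublattice, $G_{jj}$ is therefore $O(1/J_F)$ and has increments $O(1/(J_F\xi))$. Interpolate linearly between $x'$ and $x$. The derivative of $\gamma_s$ is $(\xi V/L)\operatorname{Re}\sum_j(x_j-x_j')G_{jj}$. Summation by parts on each sublattice of each cell proves the claim.

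*Proof of (c).* Let $P$ be multiplication by the distance from $j$. Since $\|[P,T]\|\le2J_F$,

$$
\|PGe_j\|\le\frac\xi s\|Ge_j\|,\qquad \|Ge_j\|^2=\frac{\operatorname{Im}G_{jj}}{sV}\le\frac{C}{J_FV}.
$$

By the resolvent identity, changing $x$ only at distances beyond $R\xi$ changes $G_{jj}$ by at most $C/(J_FR^2)$. In (A2), sites farther than $R\xi$ from the ends of their stretch thus contribute their bulk value, with total error $O(R^{-2})$. The other sites form a vanishing fraction. Finally let $R\to\infty$. ∎

## Appendix B: Proof of Lemma 3

By complex conjugation we may assume $v=\rho_1-\nu_*\ge\eta_1$. Put

$$
Z=\frac{s+iv}{\kappa}=\frac12\big(Q^{1/2}+Q^{-1/2}\big),\qquad Q=\frac{s+i(v+\eta_1)}{s+i(v-\eta_1)} .
$$

For $s$ in the upper half-plane, $Q$ avoids the negative real axis, so $\operatorname{Re}Z>0$. The functions $\ln Z$ and $\ln\frac{1+Z}2$ are analytic there. They decay as $|s|^{-2}$ and have at most a logarithmic singularity at $0$. Closing the contour and using $Z(-s)=\overline{Z(s)}$ for real $s$ gives

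$$
\int_0^\infty\ln|Z|\,ds=\int_0^\infty\ln\Big|\frac{1+Z}2\Big|\,ds=0 .\tag{B1}
$$

These identities express the vanishing of the interface tensions.

In both cases of the lemma, the trace and determinant of the half-period matrix give

$$
\Theta-\Theta^{-1}=2\,[\sinh s\ell'\cosh\kappa\ell+Z\cosh s\ell'\sinh\kappa\ell].
$$

Put $z=e^{-2\kappa\ell}$.

*Metallic case.* Set $\ell'=0$ and $\Theta=Ze^{\kappa\ell}\chi$. By (B1), $\mathcal I=\int_0^\infty\ln|\chi|\,ds$, where $\chi$ is the root of largest modulus of

$$
\chi^2-(1-z)\chi-z/Z^2=0 .
$$

Here $|Z|$ is bounded above and below. Hence $\big|\ln|\chi|\big|\le C|z|\le Ce^{-2s\ell}$.

Near $s=0$ we have $\kappa=ik+Z_0s+O(s^2)$, with $k=\sqrt{v^2-\eta_1^2}$ and $Z_0=v/k>1$. Let $\ell\to\infty$ with $2k\ell$ an odd multiple of $\pi$, and put $s=u/(2\ell)$. Then $z\to-e^{-Z_0u}$. The limiting polynomial is negative at $\chi=1$, so its larger root exceeds $1$ for every $u$. By dominated convergence, $\ell\mathcal I$ has a positive limit.

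*Edge case.* Set $\ell'=\ell$, $z'=e^{-2s\ell}$, $R=(Z-1)/(Z+1)$ and $\Theta=\frac{1+Z}2e^{(\kappa+s)\ell}\chi$. Again $\mathcal I=\int_0^\infty\ln|\chi|\,ds$, now with

$$
\chi^2-[1+Rz'-z(R+z')]\,\chi-(1-R)^2zz'=0 .
$$

We have $|R|<1$ and $R\to1$ as $s\to0$. Also $\operatorname{Re}\kappa\ge\sqrt{\eta_1s}$, because $\kappa^2=s(s+2i\eta_1)$.

For $s<\ell^{-3/2}$, the bounds $|\Theta|\ge1$ and $|\chi|\le C$ give $\big|\ln|\chi|\big|\le C(\ell^{1/4}+|\ln s|)$. This range contributes $O(\ell^{-5/4})$.

For $s\ge\ell^{-3/2}$, $z$ tends to zero uniformly and $|1+Rz'|$ is bounded below. Thus $\ln|\chi|=\ln|1+Rz'|+O(|z|)$, with $\int|z|\,ds=O(\ell^{-2})$. Consequently

$$
2\ell\,\mathcal I\to\int_0^\infty\ln(1+e^{-u})\,du=\frac{\pi^2}{12}.\qquad∎
$$

## Appendix C: Unrestricted bosonic occupations

Let $0<\rho<1$, $J_B=O(\lambda)$ and $\epsilon=\sqrt{\lambda/U}=o(1/\Lambda)$. The first statement of Lemma 1 needs no cutoff.

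We use the argument of Kennedy and Lieb [5]. Sublattice conjugation gives $\operatorname{Tr}|T+W|=\operatorname{Tr}|T-W|$. Concavity of $\operatorname{Tr}\sqrt{\,\cdot\,}$, followed by Jensen's inequality in the plane-wave basis, gives

$$
\operatorname{Tr}|T+W|\le\operatorname{Tr}\sqrt{T^2+W^2}\le\sum_k\sqrt{4J_F^2\cos^2k+V^2\overline{x^2}},
$$

where the bar denotes the spatial mean. The right side is concave in $\overline{x^2}$ and is attained by a staggered potential. Together with (11), this yields for every real $x$

$$
0\le F(x)/L\le C\lambda\big(1+\overline{x^2}\big).\tag{C1}
$$

The lower bound holds because $F$ is convex and even.

Hard-core states are admissible trial states, so $e\le e_{\rm hc}\le C\lambda$, where $e_{\rm hc}$ is the hard-core value of $e$. The hopping energy per site is at least $-2J_B\rho$. Equation (C1) therefore implies $\langle n(n-1)\rangle\le C\epsilon^2$ in a ground state.

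Write $n=\bar n+n'$ with $\bar n=\min(n,1)$. Convexity gives

$$
F(n-\nu)\le F(\bar n-\nu)+\epsilon F(\bar n-\nu+n'/\epsilon).
$$

By (C1), the last term has expectation $O(\epsilon\lambda L)$.

On every site apply the channel with Kraus operators $|0\rangle\langle0|+|1\rangle\langle1|$ and $|1\rangle\langle n|$ for $n\ge2$. It maps $n$ to $\bar n$ and removes the nonnegative on-site energy. By Cauchy-Schwarz, it changes the hopping energy per site by $O(\epsilon J_B)$. Restore the filling by admixing the unit-filled state with weight $O(\epsilon^2)$.

The resulting hard-core state $\tilde\Gamma$ satisfies

$$
\mathcal E(\tilde\Gamma)\le e+C\epsilon\lambda\le e_{\rm hc}+o(g).
$$

Its block observables have the same limiting distributions as those of the original ground state. Theorem 3 therefore carries over. Lemma 1 also gives $e=e_{\rm hc}+o(g)$, so Theorem 1 holds in this regime with the hard-core $e_\lambda$. ∎

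## References

[1] A. Mering, arXiv:1408.4472.

[2] A. Mering and M. Fleischhauer, Phys. Rev. A **81**, 011603(R) (2010); arXiv:1905.06910.

[3] H. P. Büchler and G. Blatter, Phys. Rev. Lett. **91**, 130404 (2003).

[4] A. Gagge, Th. K. Mavrogordatos and J. Larson, arXiv:2303.07083.

[5] T. Kennedy and E. H. Lieb, Physica A **138**, 320 (1986); U. Brandt and R. Schmidt, Z. Phys. B **63**, 45 (1986).

[6] J. K. Freericks, Ch. Gruber and N. Macris, Phys. Rev. B **53**, 16189 (1996); arXiv:cond-mat/9602042.

[7] Ch. Gruber and D. Ueltschi, arXiv:math-ph/0502041.

[8] N. Dogra, F. Brennecke, S. D. Huber and T. Donner, arXiv:1604.00865.

[9] F. Iglói, B. Blaß, G. Roósz and H. Rieger, Phys. Rev. B **98**, 184415 (2018); arXiv:1808.01993.

[10] A. Recati, J. N. Fuchs, C. S. Peça and W. Zwerger, arXiv:cond-mat/0505420; D. Zhabinskaya, J. M. Kinder and E. J. Mele, arXiv:0812.1990.

[11] M. Thies and K. Urlichs, Phys. Rev. D **67**, 125015 (2003).

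[12] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966).
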